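# Suslin ccc forcings as quotients of power sets

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $I$ be a proper σ-ideal on a set $X$. Which forcing notions can $\mathcal P(X)/I$ be? Answering Grinblat, Shelah [S1] showed that an atomless σ-centered quotient can coexist with Q-sets. His quotient comes from a long iteration. The central question in this area is whether a *simply definable* forcing can be such a quotient.

Gitik and Shelah excluded Cohen and random forcing [GS1] and Hechler forcing [GS2], and gave some sufficient criteria for exclusion. Shelah [S5] excluded amoeba forcing. Kumar and Shelah [KS] excluded the product of Cohen and random forcing. Shelah posed the general problem in [S2, §4]:

> Prove that $\mathcal P(\kappa)/I$ cannot be a Souslin c.c.c. forcing generated by the name of one real (where $I$ is a $\kappa$-complete ideal on $\kappa$ or at least $\aleph_1$-complete).

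I know of no earlier solution, even under large cardinal hypotheses.

A ccc forcing $Q\subseteq\omega^\omega$ is *Suslin ccc* if $Q$, its order and its incompatibility relation are analytic. It is *generated by one real* if its completion $\mathrm{RO}(Q)$ is countably generated as a complete algebra. Consider the same definability requirement for triples:

**(T)** The set of triples of conditions with no common extension is analytic.

This holds whenever compatible conditions have a meet given by a Borel function. It holds for Cohen, random, Hechler, amoeba, eventually different and localization forcing, for Mathias–Prikry forcing with an analytic filter, and for all countably generated Maharam algebras.

Call a complete Boolean algebra *locally Cohen* if each of its countably generated complete subalgebras has a countable dense subset.

**Theorem A.** Suppose $\mathcal P(X)/I\cong\mathrm{RO}(Q)$, where $Q$ is Suslin ccc. Assume either that $Q$ satisfies (T), or that $\mathbf\Delta^1_2$-determinacy holds.

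1. $\mathcal P(X)/I$ is a countable product of measure algebras and locally Cohen algebras.
2. If $Q$ is generated by one real, then $\mathcal P(X)/I$ is purely atomic.

This solves Shelah's problem, in its $\aleph_1$-complete form, in ZFC for all forcings satisfying (T). It solves it for all Suslin ccc forcings if there is a Woodin cardinal with a measurable above it.

Both kinds of factor in (1) occur. Adding $2^\kappa$ Cohen or random reals, with $\kappa$ measurable, gives as a quotient the Cohen or measure algebra on continuum many generators. These algebras are Suslin ccc and satisfy (T). Definability is needed in (2), since an atomless, ccc, countably generated quotient is consistent [G].

I do not remove both alternative hypotheses at once. Without either, the following holds.

**Theorem B (ZFC).** Suppose $\mathcal P(X)/I\cong\mathrm{RO}(Q)$, where $Q$ is any Suslin ccc forcing.

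1. No condition of $Q$ adds a dominating real.
2. If $Q$ is generated by one real and is not purely atomic, then some condition adds a Cohen real, $\mathrm{non}(\mathcal M)$ is weakly inaccessible, and $\mathrm{non}(\mathcal M)\le\mathrm{cov}(\mathcal M)$.

The main new tool is a minimax theorem for Baire category. For a relation $R$, call $y$ an *$R$-bound* of $Z$ if $R(x,y)$ for all $x\in Z$. Let $\mathfrak b(R)$ be the least size of a set with no $R$-bound, or $\infty$ if there is none. Define $R^\perp(y,x)\iff\neg R(x,y)$ and $\mathfrak d(R)=\mathfrak b(R^\perp)$. Thus $\mathfrak d(R)$ is the least size of a set $D$ with $\forall x\,\exists y\in D\ R(x,y)$. Write $\forall^*$ for "for comeager many".

**Theorem C.** Let $R\subseteq 2^\omega\times2^\omega$.

1. If $R$ is Borel, the following are equivalent:
   - (i) for every Borel $f:\omega^\omega\to2^\omega$ there is $y$ with $\forall^*c\ R(f(c),y)$;
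   - (ii) there is a Borel $h:\omega^\omega\to2^\omega$ with $\forall x\,\forall^*c\ R(x,h(c))$.
2. If $R$ is analytic and every real has a sharp, then $\min(\mathfrak b(R),\mathfrak d(R))\le\mathrm{non}(\mathcal M)$.
3. If $R$ is $\mathbf\Sigma^1_2$ and $\mathbf\Delta^1_2$-determinacy holds, then $\min(\mathfrak b(R),\mathfrak d(R))\le\max(\mathrm{non}(\mathcal M),\aleph_2)$.

Pulling back along a Borel surjection extends (2) and (3) to relations on any nonempty standard Borel space.

## 2. Quoted results

Stronger conditions are smaller. I use standard facts on absoluteness, sharps and descriptive set theory from [J, Ka, Ke]. In particular, $\forall^*$ preserves the classes of Borel sets and of analytic sets [Ke, 16.1, 29.22].

A *Maharam algebra* is a complete Boolean algebra with a strictly positive continuous submeasure $\nu$, normalized by $\nu(1)=1$. Continuity gives
$$\limsup_n\nu(a_n)\le\nu(\limsup_n a_n).\tag{$*$}$$
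"Bounding" means $\omega^\omega$-bounding. For ccc algebras this is weak distributivity.

* **F1** [GS1]. $\mathcal P(X)/I$ is never isomorphic to the Cohen algebra or to the Lebesgue measure algebra.
* **F2** (Bartoszyński, Miller; [BJ, §2.4]). Let $E(x,y)$ mean that $x,y\in\omega^\omega$ agree at only finitely many places. Then $\mathfrak b(E)=\mathrm{non}(\mathcal M)$ and $\mathfrak d(E)=\mathrm{cov}(\mathcal M)$.
* **F3** [KR]. If a Maharam algebra is not a measure algebra, there is $\varepsilon>0$ such that, for every $m\ge 1$, it has a partition of unity into $m$ elements of submeasure at least $\varepsilon$.
* **F4** [T2]. A weakly distributive complete algebra is Maharam if its nonzero elements are covered by countably many sets containing no infinite antichain.
* **F5** [T1]. Let $\mathcal I$ be a P-ideal of countable subsets of $S$, containing the finite sets. Suppose $S$ is not a countable union of sets having no infinite subset in $\mathcal I$. Then some proper forcing adds an uncountable subset of $S$ whose countable subsets are all contained in members of $\mathcal I$. (This is the forcing behind the P-ideal dichotomy.)
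* **F6** [JS]. A Suslin ccc forcing, reinterpreted in a forcing extension, is still ccc. Its old maximal antichains remain maximal.
* **F7** (Ulam, Solovay, Kunen; see [J, Ka]). Suppose an uncountable $\kappa$ carries a proper $\kappa$-complete σ-saturated ideal containing the singletons. Then $\kappa$ is weakly inaccessible and every real has a sharp.
* **F8** (Martin; [M]). If every real has a sharp, every well-founded $\mathbf\Sigma^1_3$ relation has rank less than $\omega_3$.

## 3. Proof of Theorem C

For a countably infinite set $A$ and $v\subseteq A^{<\omega}\times\omega$, define $h_v:A^\omega\to2^\omega$ by
$$h_v(c)(n)=1\iff\exists k\ (c{\restriction}k,n)\in v .$$
Unless specified otherwise, $A=\omega$. Every Borel function into $2^\omega$ agrees with some $h_v$ on a comeager set. Every $A^{<\omega}$-name for an element of $2^\omega$ is forced to equal some $h_v(\dot c)$. Hence, for Borel $R$, statement (i) is $\mathbf\Pi^1_2$ and statement (ii) is $\mathbf\Sigma^1_2$.

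Fix $Z\subseteq\omega^\omega$ of size $\mathrm{non}(\mathcal M)$ which is nonmeager in every nonempty open set. A set with the Baire property that contains $Z$ is comeager. Consequently:

(†) If $\mathfrak b(R)>\mathrm{non}(\mathcal M)$ and the sets $\{c:R(f(c),y)\}$ have the Baire property, then (i) holds.

### Part (1)

The Kuratowski–Ulam theorem gives (ii)⇒(i). The converse uses a counting idea that goes back to Stern [St].

Let $\mathcal L_0$ consist of $\top$, $\bot$ and the formulas "$y(n)=i$". Let $\mathcal L_\beta$ consist of the earlier formulas together with $\bigwedge\Gamma$ and $\neg\bigvee\Gamma$, for all *sets* $\Gamma$ of earlier formulas. Each $\mathcal L_\beta$ is a set.

Fix a code that builds $R$ from the sets $\{x(n)=i\}$ and $\{y(n)=i\}$ by complements and countable intersections. Let $\alpha$ be its rank.

For every forcing $P$, condition $p$, and $P$-name $\tau$ for an element of $2^\omega$, there is $\theta(P,p,\tau)\in\mathcal L_\alpha$ such that, in every forcing extension of $V$ and for every $y\in2^\omega$ there,
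$$y\models\theta(P,p,\tau)\iff p\Vdash_P R(\tau,\check y).\tag{1}$$
This is proved by induction on the code:

- For $\{x(n)=i\}$, use $\top$ or $\bot$ according to whether $p\Vdash\tau(n)=i$.
- For $\{y(n)=i\}$, use that formula.
- For an intersection, use the conjunction.
- For a complement, use $\neg\bigvee\{\theta_q:q\le p\}$, where $\theta_q$ is the formula for $q$ and the set being complemented.

Since $\mathcal L_\alpha$ is a set, there is a set of pairs $(P_j,\tau_j)$ realizing every formula of the form $\theta(P,1,\tau)$. Let $K=\lambda^{<\omega}$, with $\lambda$ so large that $K$ makes the index set and every $P_j$ countable.

Assume (i). By Shoenfield absoluteness, it holds in $V^K$. There the disjoint sum of the $P_j$ is countable, so its product with Cohen forcing is equivalent to Cohen forcing. Thus (i) gives a single $y\in V^K$ with $\Vdash_{P_j}R(\tau_j,\check y)$ for all $j$. Let $\sigma$ be a $K$-name for $y$. By (1), $\sigma$ is forced to satisfy $\theta(P,1,\tau)$ for *every* pair $(P,\tau)\in V$, including those with $P=K$.

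Let $g',g$ be mutually generic for $K$, and let $x=\tau[g']\in2^\omega\cap V[g']$. Applying (1) in $V[g]$ to $(K,\tau)$ gives $R(x,\sigma[g])$. So $V[g']$ satisfies
$$\forall x\ \Vdash_K R(\check x,\sigma).$$
In $V[g']$, the forcing $K$ is isomorphic to $\omega^{<\omega}$, so (ii) holds there. By Shoenfield absoluteness, (ii) holds in $V$. ∎

### Part (2)

Let $R$ be $\Sigma^1_1(a)$. Choose trees $T(x,y)$ on $\omega$, uniformly recursive in $(a,x,y)$, such that $R(x,y)$ holds exactly when $T(x,y)$ is ill-founded. Assume $\mathfrak b(R)>\mathrm{non}(\mathcal M)$. For $\omega\le\alpha<\omega_1$, put
$$R_\alpha(x,y)\iff T(x,y)\text{ is ill-founded or has rank}\ge\alpha .$$
This is a Borel superset of $R$. By (†) and part (1), it satisfies (ii).

*Step 1. There is $v_\alpha\subseteq(\alpha\times\omega)^{<\omega}\times\omega$ in $L_{\omega_1}[a]$ such that, in $V$,*
$$\forall x\ \forall^*z\ R_\alpha(x,h_{v_\alpha}(z)).\tag{2}$$

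Since $a^\#$ exists, $\omega_1$ is inaccessible in $L[a]$, and comeager many $g\in\alpha^\omega$ are generic over $L[a]$. For such $g$, the model $L[a][g]$ has a Borel code for $R_\alpha$. By Shoenfield absoluteness, it contains some $u$ such that $h_u$ witnesses (ii) for $R_\alpha$ in $V$.

Take a name $\dot u\in L[a]$ for such a witness. Choose $v_\alpha\in L[a]$ with $h_{v_\alpha}(g,c)=h_{\dot u[g]}(c)$ for all pairs $(g,c)$ generic over $L[a]$. The Kuratowski–Ulam theorem gives (2).

*Step 2. There is an analytic family $\mathcal S$ of subsets of $\omega^{<\omega}\times\omega$ which has at most $\aleph_1$ isomorphism types and contains a copy of every $v_\alpha$.* Here isomorphisms are induced by bijections of the underlying sets $A$. They preserve category statements about $h_v$.

For a countably infinite linear order $L$, let $\omega^L$ be the set of finitely supported functions $L\to\omega$, ordered at the largest point of difference. If $L$ is a well-order, so is $\omega^L$. Otherwise $L=\beta+L'$, where $\beta$ is an ordinal and $L'$ is nonempty with no least element. Then $\omega^{L'}$ is dense, with a least element and no greatest, so $\omega^L\cong\omega^\beta\cdot(1+\mathbb Q)$. Thus the orders $\omega^L$ have only $\aleph_1$ isomorphism types.

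Let $M_L$ be the Ehrenfeucht–Mostowski model of $a^\#$ generated by indiscernibles of order type $\omega^L$. Given $e,w\in M_L$ such that $A=\{z:M_L\models z\in e\}$ is infinite, form
$$\{(s,n)\in A^{<\omega}\times\omega: M_L\models(s,n)\in w\}.$$
Let $\mathcal S$ consist of all copies on $\omega$ of these sets.

Membership in $\mathcal S$ asserts the existence of countable structures and maps satisfying a Borel condition in $a^\#$. So $\mathcal S$ is analytic. Each $M_L$ is countable, so there are at most $\aleph_1$ types. For well-ordered $L$, the models $M_L$ are isomorphic to $L_\gamma[a]$ for arbitrarily large countable $\gamma$. Hence every $v_\alpha$ occurs.

*Step 3.* Let $D$ consist of all $h_v(c)$, where $c\in Z$ and $v$ ranges over representatives of the types in $\mathcal S$. Then $|D|\le\mathrm{non}(\mathcal M)$.

Suppose some $x$ satisfies $\neg R(x,y)$ for all $y\in D$. Then for every $v\in\mathcal S$, the tree $T(x,h_v(c))$ is well-founded for comeager many $c$. Consider the analytic set of trees $U$ on $\omega$ such that
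$$\exists v\in\mathcal S\ \forall^*c\ \big(\text{there is a strictly monotone map }U\to T(x,h_v(c))\big).$$
It contains only well-founded trees. By (2), it contains all of them. This is impossible, because the set of well-founded trees is not analytic. Hence $\mathfrak d(R)\le|D|$. ∎

### Part (3)

The determinacy hypothesis implies that all reals have sharps, so $\mathbf\Sigma^1_2$ sets have the Baire property. Write $R(x,y)\iff\exists w\,C(x,y,w)$, where $C$ is $\Pi^1_1(a)$. Assume $\mathfrak b(R)>\mathrm{non}(\mathcal M)$.

By (†) and $\mathbf\Pi^1_1$ uniformization, the following statement $\psi$ holds:

> For every $v$ there are $y$, $v'$ and a dense $G_\delta$ set on which $C(h_v(c),y,h_{v'}(c))$ holds.

It is $\Pi^1_3(a)$, so it holds in every transitive ZFC model containing $a$ and all countable ordinals. As in part (1), $\psi$ implies that for every countable forcing $P$ and name $\tau$ there is $y$ with $\Vdash_PR(\tau,\check y)$.

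We construct a small model over which every real is generic. It is an ultraproduct of local HOD's by the cone filter, a device familiar from Woodin's work.

For $d\ge_Ta$, let $W_d$ be the least $L_\gamma[d]$ satisfying
$$\text{ZFC}+\text{"every set forcing over }\mathrm{HOD}_a\text{ forces }\psi\text{"}.$$
The model $L_{\omega_1}[d]$ satisfies this theory, since the relevant generic filters exist in $V$. So $\gamma$ is countable, by condensation. Put $H_d=(\mathrm{HOD}_a)^{W_d}$.

The model $W_d$ depends only on the Turing degree of $d$, and "$W_d\models\chi(z)$" is $\mathbf\Delta^1_2$ in $(d,z)$. By Martin's cone theorem, for each formula $\chi$ and real $z$ this statement holds on a cone or fails on a cone.

Form the ultraproduct of the $H_d$ modulo cones, using the functions $f$ for which $f(d)\in H_d$ is defined in $W_d$ by a fixed formula from a fixed real. (Put $f(d)=\emptyset$ when the formula defines no element of $H_d$.) Łoś's theorem holds because the $H_d$ have uniformly definable well-orders.

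The ultraproduct is well-founded, since the cone filter is countably complete. Its membership relation is $\mathbf\Sigma^1_3$ in the codes. By F8, its transitive collapse $H$ has height less than $\omega_3$. As $H\models$ ZFC, we get $|H|\le\aleph_2$. Also $a\in H$, and every set forcing over $H$ forces $\psi$.

Let $x\in 2^\omega$. On a cone, Vopěnka's theorem in $W_d$ gives a forcing $P_d\in H_d$, a name $\tau_d\in H_d$, and an $H_d$-generic filter $G_d$ with $\tau_d[G_d]=x$. All three are uniformly definable from $a$ and $x$. Łoś's theorem for the structures $(H_d,\in,G_d)$ gives $P,\tau\in H$ and an $H$-generic filter $G\subseteq P$ with $\tau[G]=x$.

Fix, independently of $x$, a stationary family of at most $\aleph_2$ countable elementary submodels of $H$. Such a family exists because $[\omega_2]^\omega$ has a stationary subset of size $\aleph_2$: take the union of clubs of size $\aleph_1$ in $[\beta]^\omega$, for $\omega_1\le\beta<\omega_2$.

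Some member of the family is elementary in $(H,\in,G)$ and contains $a,P,\tau$. Let $\bar H$ be its transitive collapse. Then $x=\bar\tau[\bar G]$, with $\bar G$ generic for $\bar P$ over $\bar H$.

In $\bar H$, take an infinite $\lambda\ge|\bar P|$. By $\psi$, there is a $\lambda^{<\omega}$-name $\sigma\in\bar H$ for a real $y$ with $\Vdash_{\bar P}R(\bar\tau,\check y)$. For each $g\in\lambda^\omega$ generic over $\bar H[\bar G]$, the statement $R(x,\sigma[g])$ holds in $\bar H[g][\bar G]$, and hence in $V$. These $g$ form a comeager set.

There are at most $\aleph_2$ triples $(\bar H,\lambda,\sigma)$. For each, evaluate $\sigma$ at the $\bar H$-generic points of a fixed copy of $Z$ in $\lambda^\omega$. The resulting set witnesses $\mathfrak d(R)\le\max(\mathrm{non}(\mathcal M),\aleph_2)$. ∎

## 4. Three lemmas on Suslin ccc forcing

In this section $Q$ is any Suslin ccc forcing and $B=\mathrm{RO}(Q)$. Every $b\in B$ is a join of countably many conditions. So for fixed $b$, the sets $\{p:p\wedge b=0\}$ and $\{p:p\le b\}$ are analytic.

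The lemmas are forms of known results, proved here in the versions needed later. The first is the theorem of [S3], with the Cohen real read off from the given name.

**Lemma 1.** Suppose $p_0$ forces that $\tau\in\omega^\omega$ is not bounded by any ground model function. Then there is a continuous $\Phi:\omega^\omega\to2^\omega$ such that $p_0$ forces $\Phi(\tau)$ to be Cohen over $V$.

*Proof.* For $t\in\omega^{<\omega}$, put $s_p(t)=\{i:p\wedge[\![t^\frown i\subseteq\tau]\!]\ne0\}$. The family
$$\mathcal A=\{a\subseteq\omega:\exists p\le p_0\ \forall t\ s_p(t)\subseteq^*a\}$$
is analytic, and closed under supersets and finite changes. Almost disjoint members have incompatible witnesses, since a common extension would force $\tau$ into a finitely branching tree. So $\mathcal A$ contains no uncountable almost disjoint family.

For each meager subset of $2^\omega$ there are $x$ and an interval partition $(J_n)$ such that every member agrees with $x$ on only finitely many $J_n$ [BJ, §2.2]. If $\mathcal A$ were comeager, upward closure would therefore put every infinite union of intervals of some partition into $\mathcal A$. That is impossible. By the zero-one law, $\mathcal A$ is meager. Upward closure now gives a partition $(J_n)$ such that every member of $\mathcal A$ meets almost all $J_n$.

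For each $p\le p_0$ there is a finite $F$ such that $\bigcup_{t\in F}s_p(t)$ meets almost all $J_n$. Otherwise, enumerate $\omega^{<\omega}$ as $(t_i)$ and choose $n_0<n_1<\cdots$ with $J_{n_k}$ disjoint from $s_p(t_i)$ for $i\le k$. Then $\omega\setminus\bigcup_kJ_{n_k}\in\mathcal A$, a contradiction.

Let $(u_n)$ list every nonempty finite binary string infinitely often, and put $u(i)=u_n$ for $i\in J_n$. Define $\Phi(z)=u(z(0))^\frown u(z(1))^\frown\cdots$, for both finite and infinite $z$.

Suppose $p\le p_0$ forces $\Phi(\tau)$ to be a branch of a nowhere dense tree $N\in V$. Take $F$ as above. The finitely many nowhere dense trees $\{w:\Phi(t)^\frown w\in N\}$, for $t\in F$, then cover all nonempty strings. This is impossible. ∎

The next argument is due to Balcar–Jech–Pazák [BJP] and Veličković [V]; see also [FZ].

**Lemma 2.** Every bounding complete subalgebra $C$ of $B$ is a Maharam algebra.

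*Proof.* Let $\mathcal I$ consist of the countable sets $A\subseteq C\setminus\{0\}$ forced to have finite intersection with the generic filter.

This is a P-ideal. Given enumerated sets $A_n\in\mathcal I$, bounding and ccc give $g\in\omega^\omega$ for which the following is forced: for almost all $n$, the generic filter meets $A_n$ only among its first $g(n)$ elements. Delete those elements from each $A_n$ and take the union.

Infinite antichains belong to $\mathcal I$. So if $C$ is not Maharam, F4 and F5 give a proper extension $W$ containing distinct $a_\xi$, $\xi<\omega_1$, such that every countable set of them is covered by a member of $\mathcal I$. Fix in $V$ a condition $p(a)\le a$ for each nonzero $a\in C$.

By F6, $Q$ is ccc in $W$. Hence in $W$ there are $\delta<\omega_1$ and a condition forcing $p(a_\xi)$ into the generic filter for infinitely many $\xi<\delta$. Cover $\{a_\xi:\xi<\delta\}$ by $A\in\mathcal I$. In $V$ there is a maximal antichain each of whose members is compatible with $p(a)$ for only finitely many $a\in A$. It keeps these properties in $W$, a contradiction. ∎

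The third lemma is a form of Shelah's characterization of Cohen forcing [S4].

**Lemma 3.** Suppose every nonmeager set of size $\mathrm{non}(\mathcal M)$ is forced by $Q$ to remain nonmeager. Then $B$ is locally Cohen.

*Proof.* We first prove the following.

**Claim.** Let $H\subseteq\omega^\omega$ be a dense $G_\delta$ and let $p:H\to Q$ be Borel. Then some condition forces that $\dot D=\{c\in H\cap V:p(c)\in\dot G\}$ is somewhere dense.

Consider the joins $\bigvee_{c\in H'}p(c)$ for comeager $H'\subseteq H$. By ccc and closure under countable intersections, there is a least one, $\pi\neq0$. Fix a condition $r\le\pi$. We show that the analytic set
$$\mathcal W=\{(c_n)\in H^\omega:\exists q\le r\ \forall n\ q\perp p(c_n)\}$$
is meager.

Otherwise $\mathcal W\supseteq U\cap\bigcap_kO_k$, where $U$ is a nonempty basic open subset of $(\omega^\omega)^\omega$ and the $O_k$ are dense open. Fix a countable transitive model containing codes for these sets. Call a countable set $Y$ *free* if every finite injective tuple from $Y$ is Cohen generic over that model. If $Y$ is free, so is $Y\cup\{c\}$ for comeager many $c$.

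Every dense free $Y$ has an enumeration in $\mathcal W$. Indeed, the section of $O_k$ over any finite injective tuple from $Y$ is dense open. So the tuple extends, within $Y$, to an injective tuple all of whose infinite extensions lie in $O_k$. Start with a tuple that guarantees membership in $U$, and alternate these steps with listing the elements of $Y$.

Fix a dense free $Y_0$. Recursively choose $c_\xi\in H$ for $\xi<\omega_1$, keeping $Y_\xi=Y_0\cup\{c_\zeta:\zeta<\xi\}$ free. At stage $\xi$ there is $q_\xi\le r$ incompatible with every $p(c)$, $c\in Y_\xi$. Since $q_\xi\le\pi$, we can choose $c_\xi$ that preserves freeness and has $p(c_\xi)$ compatible with $q_\xi$. The elements $q_\xi\wedge p(c_\xi)$ form an uncountable antichain. So $\mathcal W$ is meager.

Take a nonmeager $Z'\subseteq H^\omega\setminus\mathcal W$ of size $\mathrm{non}(\mathcal M)$. Then $r$ forces that every member of $Z'$ has a coordinate in $\dot D$. If $\dot D$ were nowhere dense, $Z'$ would become meager. This proves the claim.

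Now let $N\prec H(\theta)$ be countable, with $\theta$ large and $Q\in N$. Put $Q_0=Q\cap N$. We may assume $Q$ is infinite. We show that every dense subset of $Q_0$ is predense in $Q$.

Suppose not. Let $\bar N$ be the transitive collapse of $N$, and let $H\subseteq Q_0^\omega$ be the set of sequences generic over $\bar N$ for $Q_0^{<\omega}$. Each $g\in H$ enumerates $Q_0$. The statement
$$\text{"there are a dense }A\subseteq Q_0\text{ and }q\in Q\text{ incompatible with every member of }A\text{"}$$
is analytic in $g$ and true, so it holds in $\bar N[g]$. Take names $\dot A,\dot q\in\bar N$ for witnesses.

By the claim, there are $r\in Q$ and $s\in Q_0^{<\omega}$ such that $r$ forces $\{g\in H\cap V:\dot q[g]\in\dot G\}$ to be dense in $[s]$. The set
$$A^*=\{a\in Q_0:\exists t\supseteq s\ \ t\Vdash a\in\dot A\}$$
belongs to $\bar N$ and is dense in $Q_0$. By ccc and elementarity, it contains a maximal antichain of $Q$. So $r$ is compatible with some $a\in A^*$, witnessed by some $t$. A common extension forces $\dot q[g]\in\dot G$ for some $g\in H\cap[t]\cap V$. But every such $\dot q[g]$ is incompatible with $a$, a contradiction.

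It follows that $\{\bigvee A:A\subseteq Q_0\}$ is closed under complements, and so is a complete subalgebra. It has the countable dense subset $Q_0$ and contains $B\cap N$. Every countable subset of $B$ lies in some such $N$. Finally, having a countable dense subset passes to complete subalgebras, by projection. ∎

## 5. Quotient algebras

Suppose now that $B=\mathcal P(X)/I=\mathrm{RO}(Q)$, with $Q$ Suslin ccc.

### Localization

Let $[A]\ne0$ have no atom below it. All singletons of $A$ then belong to $I$. Let $\kappa$ be the least size of a family of null subsets of $A$ whose union $A'$ is not null. Replace $X$ by $A'$, and $Q$ by $\{p:p\le[A']\}$. This preserves the Suslin property, (T), and countable generation.

So, below a dense set of elements of the atomless part of $B$, we have:

**(L)** $B$ is atomless, $I$ is $\kappa$-complete, and there is $\varphi:X\to\kappa$ with every fiber in $I$.

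Assume (L) for the rest of this section. By F7 applied to the image of $I$ under $\varphi$, the cardinal $\kappa$ is weakly inaccessible and every real has a sharp.

A function $F:X\to\omega^\omega$ determines a name $\dot F$ with $[\![\dot F(n)=k]\!]=[\{x:F(x)(n)=k\}]$. Every name for an element of $\omega^\omega$ has this form. Induction on Borel codes gives, for Borel $R$,
$$[\![R(\dot F,\dot F')]\!]=[\{x:R(F(x),F'(x))\}].$$

**Lemma 4.** Let $R$ be a Borel relation on $\omega^\omega$.

1. If $|Y|<\kappa$ and $Y$ has no $R$-bound, then it is forced to have no $R$-bound. In particular, if some condition adds an $R$-bound of $\omega^\omega\cap V$, then $\mathfrak b(R)\ge\kappa$.
2. If $\mathfrak b(R)\ge\kappa$, then for any names $\tau_\xi$, $\xi<\kappa$, there is a name $\sigma$ with $\Vdash R(\tau_\xi,\sigma)$ for all $\xi$.

*Proof.* (1) Given $F$, the sets $\{x:\neg R(y,F(x))\}$ for $y\in Y$ cover $X$. By $\kappa$-completeness, their classes have join $1$.

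(2) Write $\tau_\xi=\dot F_\xi$. Let $F(x)$ be an $R$-bound of $\{F_\xi(x):\xi<\varphi(x)\}$. Since $\{x:\varphi(x)\le\xi\}\in I$ for every $\xi$, the name $\sigma=\dot F$ works. ∎

The next proposition is the core of the argument.

**Proposition 5.** Suppose $R$ is an $F_\sigma$ relation on $\omega^\omega$ with $\mathfrak b(R)\ge\kappa$ and $\mathfrak d(R)\ge\kappa$. Then:

(a) $\mathrm{non}(\mathcal M)\le\kappa$;

(b) both (T) and $\mathbf\Delta^1_2$-determinacy fail.

*Proof of (a).* Suppose $\mathrm{non}(\mathcal M)>\kappa$. Consider the complete subalgebra $C=\{[\varphi^{-1}A]:A\subseteq\kappa\}$. A $C$-name for a real is represented by a function with at most $\kappa$ values. So each continuous image of it in $2^\omega$ is forced into a ground model meager set.

By Lemma 1, $C$ is bounding. By Lemma 2, it is Maharam. Regard its submeasure $\nu$ as defined on $\mathcal P(\kappa)$. It vanishes on bounded sets.

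*First, $\mathfrak b<\kappa$.* Otherwise there is a sequence $(f_\xi)_{\xi<\kappa}$ increasing under strict eventual domination $<^*$. Let $t(n)$ be least such that
$$\nu\{\zeta:f_\zeta(n)\le t(n)\}>\tfrac12 .$$
For each $\xi$, ($*$) gives $\nu\{\zeta:f_\zeta(n)\le f_\xi(n)\}\to0$. Hence $f_\xi<^*t$ for all $\xi$. By ($*$) again, $\nu\{\zeta:f_\zeta(n)\ge t(n)\}\to0$. But $\nu\{\zeta:f_\zeta(n)<t(n)\}\le\frac12$. This contradicts subadditivity.

*Second, $C$ is a measure algebra.* Otherwise take $\varepsilon$ from F3. Fix an unbounded family $\mathcal H$ of fewer than $\kappa$ positive functions. For $h\in\mathcal H$ and $n\in\omega$, partition $\kappa$ into $h(n)$ sets of submeasure at least $\varepsilon$. Let $u^h_\xi(n)<h(n)$ be the index of the piece containing $\xi$.

Given $g\in\omega^\omega$, choose $h\in\mathcal H$ with $g(n)<h(n)$ infinitely often. By ($*$), some $u^h_\xi$ agrees with $g$ infinitely often. By F2, $\mathrm{non}(\mathcal M)\le\kappa$, contrary to assumption.

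So there is a countably additive probability measure on $\mathcal P(\kappa)$ vanishing on bounded sets. Using $\mathfrak b(R),\mathfrak d(R)\ge\kappa$, recursively choose $(x_\xi,y_\xi)_{\xi<\kappa}$ with
$$R(x_\xi,y_\zeta)\quad\text{and}\quad\neg R(x_\zeta,y_\xi)\qquad(\xi<\zeta).$$
Since $R$ is Borel, $\{(\xi,\zeta):R(x_\xi,y_\zeta)\}$ belongs to the product σ-algebra. Its vertical sections have measure $1$ and its horizontal sections have measure $0$. This contradicts Fubini's theorem.

*Proof of (b).* Let $\mathcal N$ be the set of arrays $\tau=(q_{n,k},s_{n,k})_{n,k<\omega}$ such that:

- $q_{n,k}\in Q$ and $s_{n,k}\in\omega^n$;
- each set $\{q_{n,k}:k<\omega\}$ is predense;
- conditions attached to incomparable strings are incompatible.

Such an array codes the name $\bigcup\{s_{n,k}:q_{n,k}\in\dot G\}$. Every name for an element of $\omega^\omega$ has a code. The set $\mathcal N$ is $\mathbf\Sigma^1_2$, so it is an increasing union of nonempty Borel sets $\mathcal N_\alpha$, $\alpha<\omega_1$.

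Write $R=\bigcup_iC_i$ with each $C_i$ closed. For arrays $\tau=(q_{n,k},s_{n,k})$ and $\sigma=(q'_{n,l},s'_{n,l})$, let $S(\tau,\sigma)$ assert that there are $p\in Q$ and $i$ such that, for all $n,k,l$,
$$([s_{n,k}]\times[s'_{n,l}])\cap C_i=\emptyset\ \Longrightarrow\ p,\ q_{n,k},\ q'_{n,l}\text{ have no common extension}.$$
This relation is always $\mathbf\Sigma^1_2$, and it is analytic under (T). On $\mathcal N$ it says exactly that $[\![R(\tau,\sigma)]\!]\ne0$.

Apply Lemma 4(2) to $R$ and to $R^\perp$. Every subset of $\mathcal N$ of size at most $\kappa$ then has both an $S$-bound and an $S^\perp$-bound in $\mathcal N$.

There is a single $\alpha$ such that both bounds can always be found in $\mathcal N_\alpha$. Otherwise, choose a counterexample for each $\alpha<\omega_1$. Their union has size at most $\kappa$, and its two bounds lie in some $\mathcal N_\alpha$, a contradiction.

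For this $\alpha$, the restriction $S'$ of $S$ to $\mathcal N_\alpha$ satisfies, by (a),
$$\min(\mathfrak b(S'),\mathfrak d(S'))>\kappa\ge\max(\mathrm{non}(\mathcal M),\aleph_2).$$
Under (T) this contradicts Theorem C(2), since every real has a sharp. Under $\mathbf\Delta^1_2$-determinacy it contradicts Theorem C(3). ∎

**Proposition 6.** If $\mathrm{non}(\mathcal M)<\kappa$, then $B$ is locally Cohen. If $\mathrm{non}(\mathcal M)\ge\kappa$, and either (T) or $\mathbf\Delta^1_2$-determinacy holds, then $B$ is a measure algebra.

*Proof.* Apply Lemma 4(1) to the relation "$x$ belongs to the meager $F_\sigma$ set coded by $y$". It shows that nonmeager sets of size less than $\kappa$ remain nonmeager. Lemma 3 gives the first assertion.

Now assume the hypotheses of the second. By Proposition 5, no $F_\sigma$ relation has both invariants at least $\kappa$.

By F2, $\mathfrak b(E)\ge\kappa$. A Cohen real is an $E^\perp$-bound of $\omega^\omega\cap V$. If some condition added one, Lemma 4(1) would give $\mathfrak d(E)\ge\kappa$. So no condition adds a Cohen real. By Lemmas 1 and 2, $B$ is Maharam, with submeasure $\nu$.

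Suppose $B$ is not a measure algebra, and take $\varepsilon$ from F3. The following use of partitions is modeled on [FZ].

As $B$ is atomless, there are finite partitions of unity $(a^n_i)_{i<h(n)}$ with $\nu(a^n_i)<2^{-n}$. Let $R$ be the restriction of $E$ to $P=\prod_nh(n)$. Composing with a continuous retraction onto $P$, we may treat $R$ as an $F_\sigma$ relation on $\omega^\omega$.

Define a name $\sigma\in P$ by $[\![\sigma(n)=i]\!]=a^n_i$. By countable subadditivity, $\sigma$ is forced to be eventually different from every member of $P\cap V$. So $\mathfrak b(R)\ge\kappa$.

Next enumerate $\omega$ without repetition as $(m_{n,k})_{k\le n<\omega}$. For each $n$, take a partition of unity $(b^n_v)$ indexed by $v\in\prod_{k\le n}h(m_{n,k})$, with every $\nu(b^n_v)\ge\varepsilon$. Define a name $\tau\in P$ by
$$b^n_v\Vdash\tau(m_{n,k})=v(k)\qquad(k\le n).$$
Given $g_0,g_1,\ldots\in P$, put $v_n(k)=g_k(m_{n,k})$. By ($*$), $\limsup_nb^n_{v_n}\ne0$. This element forces $\tau$ to agree infinitely often with every $g_k$.

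By ccc, $\bigwedge_{g\in P}[\![\neg R(\tau,g)]\!]$ equals a countable submeet, and so is nonzero. Lemma 4(1), applied to $R^\perp$, gives $\mathfrak d(R)\ge\kappa$. This is a contradiction. ∎

## 6. Proofs of Theorems A and B

**Proof of Theorem A.** Choose a maximal antichain consisting of atoms and of elements below which (L) holds. It is countable. Proposition 6 applied to its nonatomic members gives (1).

If $B$ is countably generated, so is each factor. An atomless, countably generated measure algebra is the Lebesgue measure algebra. An atomless, countably generated, locally Cohen algebra is the Cohen algebra. Each factor is a quotient of a power set by a σ-ideal, so F1 excludes both. This proves (2). ∎

**Proof of Theorem B(1).** Suppose some condition adds a dominating real, and localize below it so that (L) holds. Let $\dot d$ name a strictly increasing dominating real. By Lemma 4(1), $\mathfrak b\ge\kappa$.

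For a tree $T$ on $\omega$, let
$$\dot T^n=\{s\in T:\forall i<|s|\ \ s(i)\le\dot d(n+i)\}.$$
If $T$ is well-founded, every $\dot T^n$ is finite. Let $\tau_T(n)$ name the largest length of its nodes. By Lemma 4(2), a single name $\sigma$ eventually dominates $\tau_T$ for $\aleph_1$ well-founded trees $T$ whose ranks are unbounded in $\omega_1$.

Let $\mathcal T$ be the set of trees $T$ for which there are $p$ and $m$ with
$$p\Vdash\forall n\ge m\ \forall s\in\dot T^n\ \ |s|\le\sigma(n).$$
This says that $p\wedge b_{n,s}=0$ for all $n\ge m$ and $s\in T$, where the Boolean values $b_{n,s}$ do not depend on $T$. So $\mathcal T$ is analytic.

Every member of $\mathcal T$ is well-founded, because a ground model branch of $T$ is forced to be a branch of $\dot T^n$ for all large $n$. But $\mathcal T$ contains trees of unbounded rank. This contradicts the boundedness theorem. ∎

**Proof of Theorem B(2).** Localize so that (L) holds. By Proposition 6 and F1, $\mathrm{non}(\mathcal M)\ge\kappa$.

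Suppose no condition adds a Cohen real. By Lemmas 1 and 2, $B$ is a countably generated Maharam algebra. It is then a Polish space under the metric $\nu(a\triangle b)$, with continuous Boolean operations. So $B\setminus\{0\}$ is a Suslin ccc presentation satisfying (T), which contradicts Theorem A(2).

Hence some condition adds a Cohen real. By Lemma 4(1) and F2, $\mathrm{cov}(\mathcal M)\ge\kappa$. Proposition 5(a), applied to $E$, gives $\mathrm{non}(\mathcal M)=\kappa$, which is weakly inaccessible by F7. ∎
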